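\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}

\def\R{\mathbb R}
\newcommand{\W}{{\cal W}}
\newcommand{\Tm}{T_{{\rm max}}}
\newcommand{\si}{\sigma_{-1}}
\newcommand{\eop}{{\hfill$\Box$}\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of Kunze's criterion
\\ for the 3D relativistic Vlasov-Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}\noindent
Kunze showed that a solution of the 3D relativistic Vlasov-Maxwell system
cannot break down while
$\si=\max_{|\omega|=1}\int_{\R^3}(1+p^2)^{-1/2}(1+v\cdot\omega)^{-1}f\,dp$
stays bounded in $L^2_x$. We derive this from the Glassey-Strauss formula for the fields
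by the Cauchy-Schwarz inequality and two changes of variables. Strichartz estimates,
Fourier analysis, moment bounds and conservation of energy are not needed.
\end{abstract}


\section{Introduction and main result}

A collisionless plasma with one species of particles is described by a density
$f(t,x,p)\ge 0$, where $x,p\in\R^3$ are position and momentum, and by fields
$E(t,x)$ and $B(t,x)$. With all physical constants equal to one, these solve
the relativistic Vlasov-Maxwell system
\begin{equation}\label{rvm}
\begin{gathered}
   \partial_t f+v\cdot\nabla_x f+L\cdot\nabla_p f=0,\qquad L=E+v\wedge B,\\
   \partial_t E=\nabla\wedge B-j,\quad \partial_t B=-\nabla\wedge E,\quad
   \nabla\cdot E=\rho,\quad\nabla\cdot B=0.
\end{gathered}
\end{equation}
Here $\gamma=\sqrt{1+p^2}$, $v=p/\gamma$, $\rho=\int f\,dp$ and $j=\int vf\,dp$.
The first equation says that $f$ is constant along the characteristics
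\begin{equation}\label{char}
   \dot X=V=\frac{P}{\sqrt{1+P^2}},\qquad\dot P=E(t,X)+V\wedge B(t,X).
\end{equation}
Throughout, the initial data satisfy
\begin{equation}\label{data}
\begin{gathered}
   0\le f^{(0)}\in C^1_0(\R^3\times\R^3),\qquad
   E^{(0)},B^{(0)}\in C^2_b(\R^3;\R^3)\cap L^2(\R^3;\R^3),\\
   \nabla\cdot E^{(0)}=\int_{\R^3}f^{(0)}\,dp,\qquad\nabla\cdot B^{(0)}=0.
\end{gathered}
\end{equation}
The size of the momentum support is measured by
\[ P_\infty(t)=10+\sup\,\{|p|: f(s,x,p)\neq 0\mbox{ for some }s\in[0,t],\ x\in\R^3\}. \]
The basic continuation theorem goes back to \cite{GS86}; see also \cite{glassey,KS,BGP}.
We take it in the same form as \cite[Thm.~1.1]{kunze}.

\begin{theorem}[Glassey/Strauss]\label{GS}
Data as in (\ref{data}) launch a $C^1$ solution of (\ref{rvm}) on a maximal interval
$[0,\Tm[$. If $P_\infty$ is majorized on this interval by a function in $C([0,\infty[)$,
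then $\Tm=\infty$.
\end{theorem}

The bound on $P_\infty$ was later replaced by weaker conditions, many of them in terms of
${\cal I}_\theta=\int\gamma^\theta f\,dp$. We list some for orientation;
they play no part in the proofs.

\begin{theorem}\label{known}
For the data considered in the respective papers, a solution continues
as long as one of the following quantities is bounded.
\begin{itemize}
\item[(a)] ${\|{\cal I}_\theta(t)\|}_{L^q_x}$, where $q\ge 6$ and $\theta>4/q$ \cite{pallard},
or $q>2$ and $\theta>2/q$ \cite{LS2}, or $1\le q\le 2$ and $\theta>\frac{18}{5q}-1$ \cite{patel}.
\item[(b)] ${\|\rho(t)\|}_{L^\infty_x}$ \cite{SI}, or only ${\|\rho(t)\|}_{L^6_x}$ \cite{pallard2}.
\item[(c)] The projection of the momentum support onto a fixed plane \cite{LS1}.
\end{itemize}
\end{theorem}

A recent preprint \cite{openai} obtains global existence with no a priori condition
for $C^\infty$ data, by a long bootstrap argument for signed momentum increments.
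Its statement does not include all data of the class (\ref{data}), and we do not rely on it.
\medskip

The subject of this note is the criterion of Kunze \cite[Thm.~1.4]{kunze}, which involves
\[ \si(t,x)=\max_{|\omega|=1}\int_{\R^3}\frac{f(t,x,p)}{\gamma\,(1+v\cdot\omega)}\,dp. \]
We write $S_T=[0,T]\times\R^3$.

\begin{theorem}[Kunze]\label{main}
Let the data satisfy (\ref{data}). Assume that for some $\varpi\in C([0,\infty[)$,
\begin{equation}\label{hyp}
   {\|\si\|}_{L^\infty_tL^2_x(S_T)}\le\varpi(T),\quad T\in[0,\Tm[.
\end{equation}
Then $\Tm=\infty$.
\end{theorem}

The proof in \cite{kunze} bounds the fields in a mixed Lebesgue norm, using a Fourier estimate
and Strichartz estimates iterated over a partition of the time interval. It then propagates
a momentum moment, interpolates to get higher integrability of $\si$, and estimates
the parts of the force along a characteristic one by one. The related argument in \cite{patel}
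keeps the Strichartz iteration and adds $L^p$-improving bounds for spherical means.

We replace these steps by the pointwise inequality
\begin{equation}\label{key-intro}
   (|E|+|B|)^2(t,x)\le C+C\int_{|y|\le t}\frac{\si(t-|y|,x+y)^2}{|y|^{1+\beta}}\,dy,
   \qquad 0<\beta<\tfrac12,
\end{equation}
whose right-hand side no longer contains the fields. It holds because two successive
integrations over light cones add up to an integration over the solid cone,
and there (\ref{hyp}) applies directly. Integrating (\ref{key-intro}) along a characteristic
gives a Gronwall inequality for $P_\infty^2$. Only two results are quoted,
both from \cite{GS86} and both also used in \cite{kunze}: Theorem \ref{GS} and the
representation formula (\ref{rep}). The proof also allows a weaker norm in time.

\begin{cor}\label{cor}
Theorem \ref{main} remains true if $L^\infty_tL^2_x$ in (\ref{hyp}) is replaced by
$L^q_tL^2_x$ for some $q\in\,]2,\infty[$.
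\end{cor}

Several ingredients are known, and are reproved for completeness. Lemmas \ref{sup-lem}
and \ref{rep-lem} can be found in \cite{LS1,kunze}. The change of variables in
Lemma \ref{curve-lem} is due to Pallard \cite{pallard}. Formula (\ref{john}) is John's identity
for iterated spherical means \cite{john}, and Lemma \ref{cone-lem} is a weighted form
of the classical fact that $\square^2$ has a bounded retarded fundamental solution in three
space dimensions \cite{riesz}. The Cauchy-Schwarz inequality on light cones is used
in \cite{LS1,patel} for those field components which the energy flux controls.
What seems to be new is that a weighted cone integral of the full field
obeys a closed linear inequality, and that this leads to (\ref{key-intro}).
\medskip

Section \ref{prel} contains three integral estimates. In Section \ref{fields} we establish
(\ref{key-intro}). Theorem \ref{main} and Corollary \ref{cor} are proved in
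Sections \ref{mainprf} and \ref{corprf}.
\smallskip

We fix $\beta\in\,]0,\frac12[$; for Theorem \ref{main} any value, say $\beta=\frac13$, will do.
The norm of $L^q(\R^3_x)$ is written ${\|\cdot\|}_q$, and $C(0)$ stands for constants determined
by the data. For $h\ge 0$ and $\alpha<3$ we put, with the notation of \cite{patel},
\begin{align*}
   (\W_\alpha h)(t,x) &=\int_{|y|\le t}\frac{dy}{|y|^\alpha}\,h(t-|y|,x+y)\\
   &=\int_0^t dr\,r^{2-\alpha}\int_{|\omega|=1}dS(\omega)\,h(t-r,x+r\omega).
\end{align*}


\section{Preliminaries}\label{prel}

Choose $R_0$ with $f^{(0)}(x,p)=0$ for $|x|\ge R_0$. By (\ref{char}) and $|V|<1$ we have
$0\le f\le\max f^{(0)}$, and $f(t,x,p)=0$ for $|x|\ge R_0+t$. As the fields are continuous,
(\ref{char}) also shows that $P_\infty(T)<\infty$ for $T<\Tm$. Hence $\si$ is continuous
and compactly supported on every such $S_T$.

\begin{lemma}\label{sup-lem}
${\|\si(t)\|}_\infty\le C(0)\,P_\infty(t)^2\ln P_\infty(t)$ for $t\in[0,\Tm[$.
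\end{lemma}
{\bf Proof\,:} Let $R=P_\infty(t)\ge 10$. Since $f$ is bounded, it suffices to compute,
in polar coordinates with axis $\omega$,
\[ \int_{|p|\le R}\frac{dp}{\gamma(1+v\cdot\omega)}
   =4\pi\int_0^R r\ln\big(r+\sqrt{1+r^2}\big)\,dr\le 4\pi R^2\ln R. \]
\eop

The next two lemmas integrate $\W_{1+\beta}(h^2)$ over a light cone and over a timelike curve.
In both, $h$ is a continuous function with compact support in $S_t$.

\begin{lemma}\label{cone-lem}
For every $x\in\R^3$,
\[ \big(\W_1\W_{1+\beta}(h^2)\big)(t,x)\le 6\pi\int_0^t u^{-\beta}\,{\|h(t-u)\|}_2^2\,du. \]
\end{lemma}
{\bf Proof\,:} For $r,r'>0$ and $g\ge 0$ one has
\begin{equation}\label{john}
   \int_{|\omega|=1}\int_{|\omega'|=1}g(r\omega+r'\omega')\,dS(\omega')\,dS(\omega)
   =\frac{2\pi}{rr'}\int_{|r-r'|\le|z|\le r+r'}\frac{g(z)}{|z|}\,dz.
\end{equation}
Indeed, the distribution of $z=r\omega+r'\omega'$ is rotation invariant and has mass $16\pi^2$,
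and $|z|^2=r^2+r'^2+2rr'\,\omega\cdot\omega'$ is uniformly distributed on $[(r-r')^2,(r+r')^2]$.
The measure on the right has the same three properties.

Let $r'$ be the radius in $\W_1$ and $r$ the radius in $\W_{1+\beta}$, so that the radial weight
is $r'r^{1-\beta}$. We apply (\ref{john}) and replace $r'$ by the variable $u=r+r'$.
The condition $|r-r'|\le|z|$ becomes $|2r-u|\le|z|$, and therefore
\[ \big(\W_1\W_{1+\beta}(h^2)\big)(t,x)
   =2\pi\int_0^t du\int_{|z|\le u}dz\,h(t-u,x+z)^2\,
   \bigg[\frac{1}{|z|}\int_{\frac{u-|z|}{2}}^{\frac{u+|z|}{2}}r^{-\beta}\,dr\bigg]. \]
The bracket is the mean of the decreasing function $r^{-\beta}$ over an interval
with right endpoint $b=\frac{u+|z|}{2}\ge\frac u2$. It is thus at most the mean over $[0,b]$,
which is $b^{-\beta}/(1-\beta)\le 3u^{-\beta}$.
\eop

\begin{lemma}\label{curve-lem}
If $X\in C^1([0,t];\R^3)$ and $|\dot X|<1$, then
\[ \int_0^t\big(\W_{1+\beta}(h^2)\big)(s,X(s))\,ds
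   \le\Big(1+\frac{4\pi\,t^{1-2\beta}}{1-2\beta}\Big)
   \int_0^t{\|h(\tau)\|}_2\,{\|h(\tau)\|}_\infty\,d\tau. \]
\end{lemma}
{\bf Proof\,:} The left-hand side equals $\int_0^tJ(\tau)\,d\tau$, where
\[ J(\tau)=\int_\tau^t ds\int_{|\omega|=1}dS(\omega)\,r^{1-\beta}\,h(\tau,X(s)+r\omega)^2,
   \qquad r=s-\tau. \]
Fix $\tau$ such that $h(\tau)\not\equiv 0$, and put $D=1+\dot X(s)\cdot\omega>0$. The map
$(s,\omega)\mapsto y=X(s)+(s-\tau)\omega$ is injective for $s>\tau$, because two preimages
of one point with $s<s'$ would give $|X(s')-X(s)|\ge s'-s$. Its derivative in $\omega$ is $r$ times
the identity on $\omega^\perp$, and its derivative in $s$ has component $D$ along $\omega$.
Hence $dy=r^2D\,ds\,dS(\omega)$.

Let $\eta>0$. Where $r^{1+\beta}D\ge\eta$ we have $r^{1-\beta}\le\eta^{-1}r^2D$, so this region
contributes at most $\eta^{-1}{\|h(\tau)\|}_2^2$ to $J(\tau)$. For the complement, note that
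for fixed $s$ the set $\{\omega: D<\delta\}$ has area at most $4\pi\delta$. This is trivial
if $\delta\ge 1$, and otherwise the set lies in a spherical cap of height $\delta$.
With $\delta=\eta r^{-1-\beta}$ we get
\[ J(\tau)\le\eta^{-1}{\|h(\tau)\|}_2^2+4\pi\eta\,{\|h(\tau)\|}_\infty^2\int_0^t r^{-2\beta}\,dr. \]
Now take $\eta={\|h(\tau)\|}_2/{\|h(\tau)\|}_\infty$.
\eop


\section{A pointwise bound on the fields}\label{fields}

Write $\omega=y/|y|$ and $d=1+v\cdot\omega$. The representation formula
of Glassey and Strauss \cite[Thm.~3]{GS86} states that
\begin{equation}\label{rep}
   (E,B)(t,x)=(E_D,B_D)(t,x)+\frac{1}{4\pi}\int_{|y|\le t}dy\int_{\R^3}dp\,
   (-H,\,\omega\wedge H)\,f,
\end{equation}
where
\[ H=\frac{\omega+v}{|y|^2\gamma^2d^2}
   +\frac{1}{|y|\gamma}\bigg(\frac{L-(v\cdot L)v}{d}
   -\frac{(\omega-(v\cdot\omega)v)\cdot L}{d^2}\,(\omega+v)\bigg), \]
and $f$, $L$ are evaluated at time $t-|y|$ and position $x+y$. The term $(E_D,B_D)$ is
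the solution of the homogeneous wave equation having the same Cauchy data as $(E,B)$, plus
\[ \frac{t}{4\pi}\int_{|\omega|=1}dS(\omega)\int_{\R^3}\frac{dp}{d}\,
   \big((v\cdot\omega)v-\omega,\,\omega\wedge v\big)\,f^{(0)}(x+t\omega,p). \]
Kirchhoff's formula and (\ref{data}) give $|E_D|+|B_D|\le C(0)(1+t)$.

\begin{lemma}\label{rep-lem}
The function $K=|E|+|B|$ is bounded on $S_T$ for each $T<\Tm$, and
\begin{equation}\label{Kineq}
   K\le C(0)(1+t)+\W_2\,\si+\W_1(K\si).
\end{equation}
\end{lemma}
{\bf Proof\,:} We have $|\omega+v|^2+\gamma^{-2}=2d$ and
$|\omega-(v\cdot\omega)v|^2\le 1-(v\cdot\omega)^2\le 2d$. Together with
$|L-(v\cdot L)v|\le|L|\le K$ this yields
\[ |H|\le\frac{1}{\gamma d}\,\bigg(\frac{2}{|y|^2}+\frac{3K}{|y|}\bigg), \]
so (\ref{Kineq}) follows from (\ref{rep}). If $|x|\ge R_0+t$, then $\si$ vanishes on the
backward cone of $(t,x)$, and $K(t,x)\le C(0)(1+t)$. On the remaining part of $S_T$,
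$K$ is bounded by continuity.
\eop

From now on we assume that
\begin{equation}\label{Lambda}
   \Tm<\infty\quad\mbox{and}\quad
   \Lambda:=\sup_{0\le t<\Tm}\int_0^t u^{-\beta}\,{\|\si(t-u)\|}_2^2\,du<\infty.
\end{equation}
The constants $C$, $C_1$, $C_2$ depend only on the data, $\beta$, $\Tm$ and $\Lambda$.

\begin{proposition}\label{key}
Let $G=\W_{1+\beta}(\si^2)$. If (\ref{Lambda}) holds, then $K^2\le C(1+G)$ on $[0,\Tm[\times\R^3$.
\end{proposition}
{\bf Proof\,:} The Cauchy-Schwarz inequality gives
\[ (\W_2\,\si)^2\le G\,\W_{3-\beta}1=\frac{4\pi t^\beta}{\beta}\,G
   \qquad\mbox{and}\qquad
   \big(\W_1(K\si)\big)^2\le G\,\W_{1-\beta}(K^2). \]
In terms of $A=1+\W_{1-\beta}(K^2)$, inequality (\ref{Kineq}) therefore implies
\begin{equation}\label{KAG}
   K^2\le C(1+AG),
\end{equation}
and it is enough to show that $A\le C$. Applying $\W_{1-\beta}$ to (\ref{KAG}), we find
the linear inequality
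\begin{equation}\label{Aineq}
   A\le C+C\,\W_{1-\beta}(AG).
\end{equation}
For $T<\Tm$ and $\lambda>0$ let $M=\sup_{S_T}e^{-\lambda t}A$, which is finite
by Lemma \ref{rep-lem}. Since $r^\beta e^{-\lambda r}\le\lambda^{-\beta}$,
and $\W_1G\le 6\pi\Lambda$ by Lemma \ref{cone-lem}, we have on $S_T$
\[ e^{-\lambda t}\,\W_{1-\beta}(AG)(t,x)
   \le M\int_{|y|\le t}\frac{dy}{|y|}\,|y|^\beta e^{-\lambda|y|}\,G(t-|y|,x+y)
   \le 6\pi\Lambda\,\lambda^{-\beta}M. \]
Thus (\ref{Aineq}) gives $M\le C_1+C_1\lambda^{-\beta}M$, with $C_1$ independent
of $T$ and $\lambda$. For $\lambda=(2C_1)^{1/\beta}$ we conclude that $M\le 2C_1$.
Hence $A\le 2C_1e^{\lambda\Tm}$ on $S_T$ for every $T<\Tm$.
\eop


\section{Proof of Theorem \ref{main}}\label{mainprf}

Suppose that $\Tm<\infty$. As $\varpi$ is bounded on $[0,\Tm]$, the hypothesis (\ref{hyp})
implies (\ref{Lambda}) and
\begin{equation}\label{L1}
   \int_0^{\Tm}{\|\si(\tau)\|}_2\,d\tau<\infty.
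\end{equation}
Let $(X,P)$ be a characteristic on which $f\neq 0$. Then $|P(0)|\le C(0)$ and
$|\dot P(s)|\le K(s,X(s))$. Using in turn the Cauchy-Schwarz inequality, Proposition \ref{key}
and Lemma \ref{curve-lem}, we obtain
\begin{align*}
   |P(t)|^2 &\le C+C\int_0^tK(s,X(s))^2\,ds\le C+C\int_0^tG(s,X(s))\,ds\\
   &\le C+C\int_0^t{\|\si(\tau)\|}_2\,{\|\si(\tau)\|}_\infty\,d\tau.
\end{align*}
The last expression is nondecreasing in $t$ and does not depend on the characteristic.
So by Lemma \ref{sup-lem} there is $C_2\ge 100$ such that
\[ P_\infty(t)^2\le U(t):=C_2+C_2\int_0^t{\|\si(\tau)\|}_2\,P_\infty(\tau)^2\ln P_\infty(\tau)\,d\tau,
   \quad t\in[0,\Tm[. \]
The function $U$ is locally Lipschitz, and $\dot U\le C_2{\|\si(t)\|}_2\,U\ln U$
almost everywhere. Consequently
\[ \ln\ln U(t)\le\ln\ln C_2+C_2\int_0^t{\|\si(\tau)\|}_2\,d\tau. \]
By (\ref{L1}), $P_\infty$ is bounded on $[0,\Tm[$. Theorem \ref{GS} then gives $\Tm=\infty$,
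a contradiction.
\eop


\section{Proof of Corollary \ref{cor}}\label{corprf}

In Section \ref{mainprf} the hypothesis was used only to obtain (\ref{Lambda}) and (\ref{L1}).
Suppose that $\Tm<\infty$ and that ${\|\si(\cdot)\|}_2\in L^q(0,\Tm)$ with $q>2$.
Choose $\beta<\min\{\frac12,1-\frac2q\}$. Then $u^{-\beta}\in L^{q/(q-2)}(0,\Tm)$,
and both (\ref{Lambda}) and (\ref{L1}) follow from H\"older's inequality.
\eop


\end{document}
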